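\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Zt}{\mathbb{Z}_2}
\begin{document}

\begin{center}
{\bf\LARGE Hamiltonian Squares Beyond Blocks:\\[2mm] Spanning Trees and 2-Tough Squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two vertices are adjacent in the {\em square} $G^2$ of a graph $G$ when their distance in $G$ is one or two. Fleischner proved that $G^2$ is hamiltonian if $G$ is $2$-connected. Such a square is $2$-tough, and Chv\'atal's $2$-tough conjecture would have explained this theorem, but the conjecture is false for general graphs. We prove that it is true for squares: every $2$-tough square is hamiltonian connected (Theorem~\ref{tough}). This follows from a structural extension of Fleischner's theorem. If every block of a connected graph $G$ has a spanning tree in which no cutvertex of $G$ is a leaf, then $G^2$ is hamiltonian connected (Theorem~\ref{blocks}). A block may thus contain any number of cutvertices, whereas conditions on the block-cutvertex graph alone permit at most four. The proofs do not use Fleischner's theorem, and they give a polynomial algorithm which finds either a hamiltonian cycle in $G^2$ or a cutset showing that $G^2$ is not $2$-tough.
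\end{abstract}

\section{Introduction and History}

Our terminology is that of \cite{bm}. Graphs are finite and simple, except for the auxiliary multigraphs of Definition~\ref{selection}. We write $N_G[X]$ for the set consisting of $X$ and all its neighbors in $G$. A graph $H$ is {\em $\tau$-tough} if $|S|\ge \tau c$ whenever $H-S$ has $c\ge2$ components. It is {\em hamiltonian connected} if any two distinct vertices $s,t$ are the ends of a hamiltonian path (an {\em $st$-hamiltonian path}), and {\em panconnected} if they are joined by paths of every length from $d_H(s,t)$ to $|V(H)|-1$.

The problem of determining the graphs with a hamiltonian square was posed by Sekanina in 1963, \cite{sek}. Neuman, \cite{neu}, solved it for trees, where the answer is the caterpillars. The central result of the subject appeared in 1974, when Fleischner, \cite{f1,f2}, proved that the square of every $2$-connected graph is hamiltonian. Such a square is even hamiltonian connected, \cite{chjkn}. In full generality the problem is NP-complete, \cite{und}, and so the aim has been to find out how far Fleischner's theorem extends to graphs with cutvertices.

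Among the earlier extensions are the theorem of Thomassen on block chains, \cite{tho}, conditions on induced subdivided claws, \cite{hv,afr}, and the results of \cite{eks}. The most systematic approach glues together hamiltonian cycles in the squares of the blocks, using edges of $G$ at the cutvertices. For this purpose Chia, Ekstein and Fleischner, \cite{cef}, studied the {\em ${\cal F}_k$ property}: for any distinct $x_1,\dots,x_k$, some $x_1x_2$-hamiltonian path in $G^2$ uses distinct edges of $G$ at $x_3,\dots,x_k$. They established ${\cal F}_4$ for $2$-connected graphs in which every edge has an end of degree two, and Fleischner and Chia, \cite{fc}, extended this to all $2$-connected graphs. The property fails in general for $k\ge5$. With the analogous theorem for cycles, \cite{ef1}, Ekstein and Fleischner, \cite{ef2}, determined in 2024 all block-cutvertex structures which force $G^2$ to be hamiltonian or hamiltonian connected. These allow at most four, respectively two, cutvertices in a block. Any condition allowing more has to take into account where the cutvertices lie within their blocks.

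A candidate for such a condition goes back to 1973. Chv\'atal, \cite{chv}, noted that hamiltonian graphs are $1$-tough, and proved that the square of a $k$-connected graph is $k$-tough. Fleischner's theorem would therefore follow if all $2$-tough graphs were hamiltonian. This statement, known as the $2$-tough conjecture, was refuted by Bauer, Broersma and Veldman, \cite{bbv}, in 2000. It does hold in some classes of graphs; very recently Chen and Tang, \cite{ct}, proved it for chordal graphs. To our knowledge it has not been settled for squares.

In this paper we prove that {\em every $2$-tough square is hamiltonian connected} (Theorem~\ref{tough}). The underlying result, Theorem~\ref{tree}, is a condition on a single rooted spanning tree of $G$. It is satisfied by every spanning tree of a $2$-connected graph, and for trees it gives exactly Neuman's caterpillars. From it we obtain a Hall-type condition on the cutvertices of each block (Theorem~\ref{blocks}). One consequence is that a connected bridgeless graph has a hamiltonian square whenever cutvertices in a common block are at distance at least three. Another is a form of the ${\cal F}_k$ property which holds for arbitrarily large $k$ (Corollary~\ref{fk}). The ${\cal F}_4$ theorem itself is neither used nor implied.

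Several ingredients have predecessors. The proofs of Fleischner's theorem in \cite{rih,geo,agrt} build an eulerian structure by adjusting parities along paths and cycles. Edge-minimal subgraphs are used in \cite{f2} and \cite{agrt}. Our passage from trails to hamiltonian cycles follows the one for line graphs, \cite{hn}, and prescribing the parity of every degree is the idea behind Catlin's collapsible graphs, \cite{cat}. What we add is an induction on rooted forests, in which a second assertion lets us change the parity at one root.

\section{Preliminary Discussion}

Let $F$ be a spanning forest of $G$, and let $R$ contain exactly one vertex, the {\em root}, of each tree of $F$. Children, ancestors and descendants refer to this rooted forest; no vertex is its own ancestor or descendant. Let $D(v)$ be the set of descendants of $v$, and put $D[v]=D(v)\cup\{v\}$. By $uFv$ we denote the path from $u$ to $v$ in $F$.

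\begin{definition}\label{exit}
An {\em exit} of $v$ is an edge of $G$ joining a vertex of $D(v)$ to a vertex outside $D[v]$. A vertex is {\em inner} if it has a child and is not a root. The triple $(G,F,R)$ is {\em admissible} if every inner vertex has an exit.
\end{definition}

No edge of $F$ is an exit, and an inner vertex without an exit is a cutvertex of $G$. Suppose $R'\supseteq R$ contains all ancestors of its members. Then we can {\em make $R'$ the set of roots} by deleting from $F$ the edges with both ends in $R'$. The vertices outside $R'$ keep their descendants and their exits.

\begin{definition}\label{selection}
Let $U\subseteq V(G)$. A {\em selection on $U$} is a multigraph $Z$ with vertex set $V(G)$ which has exactly one edge for each $u\in U$, called the {\em link} of $u$, and both ends of this link lie in $N_G[u]$. Loops are allowed and contribute $2$ to the degree.

The selection $Z$ is {\em $R$-anchored} if every link lies in a component of $Z$ that meets $R$. A {\em correction at $d$} for $Z$ is an additional edge $dy$ such that $y\in N_G[d]$ and $y$ lies in the same component of $Z$ as $d$. It is {\em trivial} if $y=d$.
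\end{definition}

For a function $p$ with values in $\Zt$, a multigraph {\em has parity $p$ on $W$} if every $u\in W$ has degree congruent to $p(u)$ modulo $2$. All sums of parities and degrees are taken in $\Zt$. A trivial correction changes no parity.

Two vertices whose links have a common end are adjacent in $G^2$. Hence a trail through all links of a selection on $V(G)$ lists the vertices of $G$ in the order of a hamiltonian path of $G^2$. If the trail is closed and $|V(G)|\ge3$, we get a hamiltonian cycle.

\begin{lemma}\label{hang}
Let $u_0u_1\dots u_m$ be a path in $G$, where $m\ge0$. Put $W=\{u_1,\dots,u_m\}$ and let $q:W\to\Zt$. There are a selection $Y$ on $W$, with all ends of links on the path, and a correction $u_0y$ such that

(i) $u_0,\dots,u_m$ lie in one component of $Y$, and $Y+u_0y$ has parity $q$ on $W$;

(ii) if $m\ge1$, then $d_Y(u_0)=1$ and the link of $u_m$ is $u_{m-1}u_m$;

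(iii) if $q(u_1)+\dots+q(u_m)=1$, then the correction is trivial.
\end{lemma}

\noindent{\bf Proof:} For $m=0$ take $y=u_0$. Let $m\ge1$, and suppose first that $q$ has sum $1$. Define $t_0=t_m=0$, and for $0<i<m$ let $t_i\in\{0,1\}$ be the residue of $q(u_1)+\dots+q(u_i)$. For $1\le i\le m$, let the link of $u_i$ join $u_{i-1}$ to $u_{i+t_i}$. Every vertex other than $u_m$ is then joined to a later one, so all lie in one component, and (ii) holds. For $0<i<m$ we have
$$d_Y(u_i)=1+(1-t_i)+t_{i-1}\equiv q(u_i),\qquad\mbox{and}\qquad d_Y(u_m)=1+t_{m-1}\equiv q(u_m).$$
So we may take $y=u_0$. If $q$ has sum $0$, apply this construction after changing the value $q(u_1)$, and take $y=u_1$. \qed

We refer to Lemma~\ref{hang} as {\em hanging $u_1,\dots,u_m$ from $u_0$ with parity $q$}.

Two known results will be needed. The first is Rado's theorem in the case of the cycle matroid.

\begin{quoted}[\cite{rado}]\label{rado}
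Let $E_1,\dots,E_n$ be sets of edges of a graph. There are distinct edges $e_i\in E_i$, $i=1,\dots,n$, forming a forest if and only if, for every $J\subseteq\{1,\dots,n\}$, the set $\bigcup_{i\in J}E_i$ contains a forest with $|J|$ edges.
\end{quoted}

\begin{quoted}[\cite{f3}]\label{pan}
The square of a graph is panconnected if and only if it is hamiltonian connected.
\end{quoted}

The following is a standard application of Theorem~\ref{rado}.

\begin{lemma}\label{hall}
Let $B$ be a connected graph and $C\subseteq V(B)$. If $|N_B[X]|>2|X|$ for every nonempty $X\subseteq C$, then $B$ has a spanning tree in which every vertex of $C$ has degree at least two.
\end{lemma}

\noindent{\bf Proof:} For each $c\in C$ take two copies of the set of edges incident with $c$. Let $X\subseteq C$. The edges incident with $X$ form a graph whose components have vertex sets $N_B[X_1],\dots,N_B[X_r]$, where $X_1,\dots,X_r$ partition $X$. This graph contains a forest with $\sum_i(|N_B[X_i]|-1)\ge2|X|$ edges. By Theorem~\ref{rado}, some forest has two edges at each vertex of $C$. Extend it to a spanning tree. \qed

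\section{Rooted spanning trees}

\begin{theorem}\label{tree}
Let $F$ be a spanning tree of a graph $G$, rooted at $s$, and let $M$ be the set of vertices which have a child but no exit.

(i) If $|V(G)|\ge3$ and some path of $F$ contains $M$, then $G^2$ is hamiltonian.

(ii) If $t\ne s$ and every vertex of $M$ is an ancestor of $t$, then $G^2$ has an $st$-hamiltonian path.
\end{theorem}

If $G$ is $2$-connected, then $M=\{s\}$ for every choice of $F$ and $s$. So Theorem~\ref{tree} contains the theorems of \cite{f2} and \cite{chjkn}. It also shows that $G^2$ is hamiltonian whenever $G$ is connected, $|V(G)|\ge3$, and one path contains all cutvertices. This covers caterpillars and block chains.

We prove Theorem~\ref{tree} through a statement about parities. Call a root $d$ of an admissible triple {\em flexible} if

(a) $d$ has an exit, or

(b) $d$ has no child, and there is an inner vertex all of whose exits are incident with $d$.

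\begin{theorem}\label{parity}
Let $(G,F,R)$ be admissible and let $p:V(G)\to\Zt$.

(i) There is an $R$-anchored selection on $V(G)-R$ with parity $p$ on $V(G)-R$.

(ii) If $d$ is a flexible root, there are an $R$-anchored selection $Z$ on $V(G)-R$ and a correction $dy$ such that $Z+dy$ has parity $p$ on $(V(G)-R)\cup\{d\}$.
\end{theorem}

The strategy is as follows. After superfluous edges are deleted, every edge $xw$ outside $F$ is the only exit of some vertex $v$, say with $x\in D(v)$. For a suitable such edge, the paths from $x$ and $w$ to their roots form an ear $K$. Induction deals separately with the vertices outside $K$ and $D[v]$, and with those in $D[v]$ but not on $K$. This leaves parity requirements along $K$. If the inner part of $K$ can be cut into one or two paths with odd total requirement, Lemma~\ref{hang} hangs these from the ends of $K$. Otherwise, either no other link needs $x$, and we pass it by, or $x$ is flexible within $D[v]$, and part (ii) lets us choose its parity. The next lemma carries this out.

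\begin{lemma}\label{ear}
Let $(G,F,R)$ be admissible, let $p:V(G)\to\Zt$, and assume that Theorem~\ref{parity} holds for all admissible triples with fewer non-roots. Let $e=xw$ be the only exit of a vertex $v$, where $x\in D(v)$. Let $a$ and $b$ be the roots of the trees containing $x$ and $w$, and suppose that $aFx$ and $wFb$ have no common vertex outside $R$.

(1) If $v$ is inner, then the conclusion of Theorem~\ref{parity}(i) holds.

(2) If $a\ne b$, then the conclusion of Theorem~\ref{parity}(ii) holds for $d=a$. If in addition $v$ is inner, it also holds for $d=b$.
\end{lemma}

\noindent{\bf Proof:} Let $K$ be the path or cycle formed by $aFx$, $e$ and $wFb$. Write
$$K=u_0u_1\dots u_{m+1},\qquad u_0=a,\quad u_j=x,\quad u_{j+1}=w,\quad u_{m+1}=b.$$
Here $1\le j\le m$, and $u_1,\dots,u_m$ are distinct non-roots. The vertex $v$ is one of $u_0,\dots,u_{j-1}$, and it is inner unless $v=a$. Since $w\notin D[v]$, none of $u_{j+1},\dots,u_{m+1}$ lies in $D[v]$. Put
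$$I=\{u_1,\dots,u_m\},\qquad U=I\cup D(v),\qquad P=vFx .$$

\medskip\noindent{\bf (A) The vertices outside $U$.}
The set $R\cup U$ contains all ancestors of its members. Make it the set of roots. The new triple is admissible and has fewer non-roots. Hence there is an $(R\cup U)$-anchored selection $Z_1$ on $V(G)-(R\cup U)$ with parity $p$ on this set. All neighbors of $D(v)$ lie in $D[v]\cup\{w\}\subseteq R\cup U$, so no link of $Z_1$ has an end in $D(v)$. Define
$$q=p+d_{Z_1},\qquad \sigma=\sum_{u\in U}q(u).$$

Call a selection $Y$ on $U$ {\em fitting} if all ends of its links lie in $U\cup\{a,b\}$, it is $\{a,b\}$-anchored, and every vertex of $I-\{x\}$ lies in a component of $Y$ containing $a$ or $b$. As $U-D(v)\subseteq I-\{x\}$, the selection $Z_1\cup Y$ is then $R$-anchored.

So for (1) it suffices to find a fitting $Y$ with parity $q$ on $U$. For (2) it suffices to find a fitting $Y$ and a correction $dy$ such that $Y+dy$ has parity $q$ on $U\cup\{d\}$.

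\medskip\noindent{\bf (B) The vertices of $U-I$.}
Let $T$ be the triple consisting of the induced subgraph $G[D[v]]$, the forest $F[D[v]]-E(P)$, and the set of roots $V(P)$. Its non-roots are the vertices of $U-I$, so it has fewer non-roots than $(G,F,R)$.

Let $c\in(U-I)\cup\{x\}$ have a child in $F$. Then $D(c)$ is the same in $T$ as in $F$, and $c$ has an exit in $G$. This exit has an end in $D(c)\subseteq D(v)$, and it is not $e$, because $x,w\notin D(c)$. Since $e$ is the only exit of $v$, both its ends lie in $D[v]$. Thus $c$ has an exit in $T$.

It follows that $T$ is admissible. It also follows that either $x$ is a flexible root of $T$, or $x$ has no child and the triple $T-x$, obtained by deleting $x$, is admissible.

We shall use the following count. Suppose $v$ is inner, so that $D[v]\subseteq U$. If a multigraph $Y'$ has all ends of its edges in $D[v]$ and has parity $q$ on $U-I$, then, its degree sum being even,
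\begin{equation}\label{count}
\sum_{u\in I}\big(q(u)+d_{Y'}(u)\big)=\sigma .
\end{equation}

\medskip\noindent{\bf (C) Hanging $I$ from one end.}
By Theorem~\ref{parity}(i) for $T$, there is a $V(P)$-anchored selection $Y_0$ on $U-I$ with parity $q$ on $U-I$. Hang $u_1,\dots,u_m$ from $a$ with parity $q+d_{Y_0}$. Together with $Y_0$, this gives a fitting selection $Y_a$ and a correction $ay$ such that $Y_a+ay$ has parity $q$ on $U$. If $a\neq b$, then $b$ has degree $0$ in $Y_a+ay$. If $v$ is inner and $\sigma=1$, then the correction is trivial, by (\ref{count}) and Lemma~\ref{hang}(iii).

Hanging $u_m,\dots,u_1$ from $b$ instead, we obtain a fitting selection $Y_b$ and a correction $by$ such that $Y_b+by$ has parity $q$ on $U$. If $a\ne b$ and $v$ is inner, then $a$ has degree $0$ in $Y_b+by$.

\medskip\noindent{\bf (D) Using both ends.}
We construct a fitting selection $Y^*$ and a correction $ay$ such that $Y^*+ay$ has parity $q$ on $U$.

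\smallskip{\bf (D1)} Suppose $x$ is a flexible root of $T$. By Theorem~\ref{parity}(ii) for $T$, there are a $V(P)$-anchored selection $Y_0$ on $U-I$ and a correction $xy_0$ such that $Y'=Y_0+xy_0$ has parity $q$ on $U-I$ and
$$d_{Y'}(x)\equiv 1+q(u_j)+\dots+q(u_m).$$
Put $q'=q+d_{Y'}$. The vertices $u_{j+1},\dots,u_m$ are isolated in $Y'$, so $q'(u_j)+\dots+q'(u_m)=1$. Hang $u_m,\dots,u_j$ from $b$ with parity $q'$; the correction is trivial. Hang $u_1,\dots,u_{j-1}$ from $a$ with parity $q'$, with correction $ay$.

The union of $Y_0$ and these two selections is fitting, and adding the edges $xy_0$ and $ay$ gives it parity $q$ on $U$. By Lemma~\ref{hang}(ii), the link of $x$ is $wx$. Replace this link by $wy_0$ to obtain $Y^*$; both ends of $wy_0$ lie in $N_G[x]$. The replacement has the same effect on parities as adding $xy_0$. It leaves the vertex sets of the components unchanged, because $x$ and $y_0$ are connected in $Y_0$. So $Y^*$ is as required.

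\smallskip{\bf (D2)} Suppose $x$ is not a flexible root of $T$. By Theorem~\ref{parity}(i) for $T-x$, there is a $(V(P)-\{x\})$-anchored selection $Y_0$ on $U-I$ with parity $q$ on $U-I$, in which $x$ is isolated. Put $q'=q+d_{Y_0}$.

If $q'$ is not identically zero on $I$, let $i$ be the largest index with $u_i\in I$ and $q'(u_i)=1$. Hang $u_m,\dots,u_i$ from $b$ with parity $q'$; the correction is trivial. Hang $u_1,\dots,u_{i-1}$ from $a$ with parity $q'$, with correction $ay$.

If $q'$ is identically zero on $I$, put $y=a$ and give $u_i$ the link
$$u_{i-1}u_i\quad(1\le i<j),\qquad u_{j-1}u_{j+1}\quad(i=j),\qquad u_iu_{i+1}\quad(j<i\le m).$$
These links form a trail from $a$ to $b$ through all of $I-\{x\}$, and they give each vertex of $I$ even degree.

In either case, the links just chosen and those of $Y_0$ form the required $Y^*$.

\smallskip
In both (D1) and (D2), if $a\ne b$ then $b$ has degree $1$ in $Y^*+ay$. Moreover, if $v$ is inner and $\sigma=0$, then the correction $ay$ is trivial. Indeed, $q'$ has sum $0$ on $I$ by (\ref{count}). So whenever a path with sum $1$ is hung from $b$, the path hung from $a$ has sum $1$ as well.

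\medskip\noindent{\bf (E) Conclusion.}
For (1), take $Y_a$ if $\sigma=1$ and $Y^*$ if $\sigma=0$.

For (2), let $a\ne b$. In each of the corrected selections above, the degree sum gives
$$\deg(a)+\deg(b)\equiv\sigma .$$
The vertex $b$ has degree $0$ after correcting $Y_a$ and degree $1$ after correcting $Y^*$. So one of the two gives $a$ the parity $q(a)$, which settles $d=a$.

Now let $v$ be inner. The selection used for (1) needs no correction and gives $b$ the parity $1+\sigma$; we add the trivial correction at $b$. The corrected selection $Y_b+by$ gives $b$ the parity $\sigma$. One of the two gives $b$ the parity $q(b)$, which settles $d=b$. \qed

\noindent{\bf Proof of Theorem \ref{parity}.} We use induction on the number of non-roots. A selection in a spanning subgraph of $G$ is also a selection in $G$, and the same holds for corrections. So we are free to delete edges outside $F$.

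\medskip\noindent{\bf (i)} If there is no inner vertex, every non-root $u$ is a child of a root $r$. Give $u$ the link $ru$ if $p(u)=1$, and a loop at $r$ otherwise.

If there is an inner vertex, delete edges outside $F$ as long as the triple remains admissible. Then every edge outside $F$ is the only exit of some inner vertex. Choose an inner vertex $c$ which is a child of a root, and an exit $e$ of $c$. On the path in $F$ from one end of $e$ to its root, all non-roots lie in $D[c]$. The corresponding path from the other end avoids $D[c]$. So the two paths share no non-root, and Lemma~\ref{ear}(1) applies to $e$ and an inner vertex $v$ whose only exit is $e$.

\medskip\noindent{\bf (ii)} Let $Q$ consist of all inner vertices, together with $d$ if $d$ has an exit. Delete edges outside $F$ as long as every vertex of $Q$ keeps an exit. Then every edge outside $F$ is the only exit of some vertex of $Q$.

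There remains an edge $e$ with exactly one end in $D[d]$. If $d$ is flexible by (a), take an exit of $d$. If it is flexible by (b), take a remaining exit of the inner vertex named there. The ends of $e$ lie in different trees of $F$, one of which has root $d$. Let $e$ be the only exit of $v\in Q$. In the notation of Lemma~\ref{ear}, we have $a\ne b$ and $d\in\{a,b\}$, and either $v$ is inner or $v=d=a$. So Lemma~\ref{ear}(2) applies. \qed

\noindent{\bf Proof of Theorem \ref{tree}.}

\noindent{\bf (i)} Let $r_0\dots r_m$ be a path of $F$ containing $M$. Since $s\in M$, the set $R=\{r_0,\dots,r_m\}$ contains all ancestors of its members. Making $R$ the set of roots gives an admissible triple. Let $Z$ be the selection given by Theorem~\ref{parity}(i) for $p=0$. Hang $r_1,\dots,r_m$ from $r_0$ with parity $d_Z$, and use the correction as the link of $r_0$.

We now have a selection on $V(G)$ whose links all lie in one component. All degrees are even, except possibly that of $r_0$, and hence that one is even too. A closed trail through all links gives a hamiltonian cycle of $G^2$.

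\medskip\noindent{\bf (ii)} We may assume $|V(G)|\ge3$. Add new vertices $s',t'$ and edges $s's$, $tt'$. Take the forest $F+s's$ with roots $s'$ and $t'$, where $t'$ forms a tree by itself. The edge $tt'$ is an exit of every ancestor of $t$, so the triple is admissible. Theorem~\ref{parity}(i) gives an $\{s',t'\}$-anchored selection $Z$ on $V(G)$ in which all vertices of $G$ have even degree.

Only the link of $s$ can have an end at $s'$, and only the link of $t$ can have an end at $t'$. The degrees of $s'$ and $t'$ have the same parity. If both were even, their components would contain no links other than loops at $s'$ and $t'$. Then $Z$ would have at most two links, contrary to $|V(G)|\ge3$.

So $s'$ and $t'$ have degree $1$. Being the only vertices of odd degree, they lie in one component, which contains all links. A trail from $s'$ to $t'$ through all links starts with the link of $s$ and ends with that of $t$, and consecutive links meet in $V(G)$. It gives an $st$-hamiltonian path of $G^2$. \qed

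We now pass to blocks. For a block $B$ of a connected graph $G$, let $C(B)$ be the set of cutvertices of $G$ in $B$. For $s\in V(G)$, let $s_B$ be the vertex of $B$ nearest to $s$. Note that $s_B\in C(B)$ if $s\notin V(B)$.

\begin{theorem}\label{blocks}
Let $G$ be a connected graph and $s\in V(G)$. Suppose that every block $B$ has a spanning tree in which no vertex of $C(B)-\{s_B\}$ is a leaf. This holds in particular if
\begin{equation}\tag{H}
|N_B[X]|>2|X|\quad\mbox{for every block $B$ and every nonempty } X\subseteq C(B)-\{s_B\}.
\end{equation}
Then $G^2$ has an $st$-hamiltonian path for every $t\ne s$, and $G^2$ is hamiltonian if $|V(G)|\ge3$.
\end{theorem}

\noindent{\bf Proof:} By Lemma~\ref{hall}, (H) gives the required trees. Their union is a spanning tree $F$ of $G$; root it at $s$. Let $v$ be an inner vertex, and let $B$ be the block containing the edge from $v$ to its parent. Then $v\neq s_B$, and $v$ has a child in $B$: by hypothesis if $v$ is a cutvertex, and trivially otherwise. As $B-v$ is connected, it contains a path from this child to the parent of $v$. Some edge of this path is an exit of $v$. Hence $M\subseteq\{s\}$, and Theorem~\ref{tree} applies. \qed

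The inequality in (H) must be strict. The subdivision of $K_{1,3}$, with $s$ its center, satisfies the weak inequality, and its square is not hamiltonian.

\begin{corollary}\label{dist}
Let $G$ be a connected bridgeless graph in which any two cutvertices of a common block have distance at least three. Then $G^2$ is panconnected.
\end{corollary}

\noindent{\bf Proof:} The sets $N_B[c]$, $c\in C(B)$, are disjoint and have at least three elements each. So (H) holds for every $s$, and Theorems~\ref{blocks} and \ref{pan} apply. \qed

Distance two does not suffice. Attach a triangle at each of the five vertices of degree two in $K_{2,5}$. A hamiltonian cycle in the square would need, for each triangle, an edge from one of its two new vertices to one of the two vertices of degree five. Only four such edges can lie on a cycle.

For attaching further blocks at a vertex $x$, an edge between two neighbors of $x$ can often replace an edge of $G$ at $x$; see the vertices of type~3 in \cite{eks}. With this relaxation, the ${\cal F}_k$ property holds for large sets of vertices.

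\begin{corollary}\label{fk}
Let $G$ be $2$-connected, and let $x_1,\dots,x_k$ be the vertices of degree at least two in some spanning tree of $G$. For any distinct $s,t\in V(G)$, there is an $st$-hamiltonian path in $G^2$ containing distinct edges $e_1,\dots,e_k$ such that both ends of $e_i$ lie in $N_G[x_i]$.
\end{corollary}

\noindent{\bf Proof:} Attach a pendant vertex $x_i'$ to each $x_i$. By Theorem~\ref{blocks}, the square of the new graph has an $st$-hamiltonian path. The two neighbors of $x_i'$ on this path lie in $N_G[x_i]$. Delete $x_i'$ and join them by an edge $e_i$. \qed

\section{2-tough squares}

\begin{theorem}\label{tough}
Let $G$ be a graph with at least three vertices. If $G^2$ is $2$-tough, then $G^2$ is hamiltonian connected. In particular, it is hamiltonian and panconnected.
\end{theorem}

We shall see that toughness gives (H) for every $s$ with one type of exception, and that in the exceptional case (H) holds in $G-s$. The cutsets we use come from the following observation.

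\medskip\noindent{\bf Observation (*):} {\em Let $B$ be a block of a connected graph $G$, let $\emptyset\ne X\subseteq C(B)$, and put $S=N_B[X]$. Then $G^2-S$ has at least $|X|$ components. It has at least $|X|+1$ components unless $X=C(B)$ and $S=V(B)$.}

\medskip
To see this, let $G_c$, for $c\in C(B)$, be the set of vertices $u\notin V(B)$ whose nearest vertex in $B$ is $c$. These sets are nonempty and disjoint. Every neighbor of $G_c$ in $G^2$ lies in $G_c\cup N_B[c]$. So for $c\in X$, the set $G_c$ is a union of components of $G^2-S$. Outside the stated exception, some vertex lies neither in $S$ nor in one of these sets, and it gives a further component.

\medskip\noindent{\bf Proof of Theorem \ref{tough}.} As $G^2$ is $2$-tough, $G$ is connected. By Observation (*), for every block $B$ and every nonempty $X\subseteq C(B)$,
\begin{equation}\label{surplus}
|N_B[X]|\ge2|X|+2,\qquad\mbox{unless $X=C(B)$ and $N_B[X]=V(B)$.}
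\end{equation}
In the exceptional case we still have $|V(B)|\ge2|X|$, by toughness if $|X|\ge2$ and trivially if $|X|=1$.

Let $s,t$ be distinct vertices. If (H) holds for $s$ or for $t$, then Theorem~\ref{blocks} gives an $st$-hamiltonian path. By (\ref{surplus}), (H) holds for every cutvertex of $G$. So we may assume that neither $s$ nor $t$ is a cutvertex, and that (H) fails for $s$ in a block $B$. By (\ref{surplus}) we have $s_B\notin C(B)$. Hence $B$ is the unique block containing $s$, and with $C=C(B)$,
$$N_B[C]=V(B),\qquad |V(B)|=2|C|.$$
In particular, $s$ has a neighbor $x\in C$, and $x\neq t$. We show that the connected graph $G-s$ satisfies (H) for the vertex $x$. Then $(G-s)^2$ has an $xt$-hamiltonian path, and adding the edge $sx$ gives the required path in $G^2$. Let $B'$ be a block of $G-s$.

\medskip\noindent{\bf Case (A):} $B'$ is a block of $G$ other than $B$.

Then $x_{B'}=s_{B'}$ is a cutvertex of $G$. Any other vertex of $B'$ is a cutvertex of $G-s$ exactly when it is one of $G$. So (\ref{surplus}) gives the inequality required in $B'$.

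\medskip\noindent{\bf Case (B):} $B'$ is a block of $B-s$.

Let $X$ be a nonempty set of cutvertices of $G-s$ in $B'$, with $x_{B'}\notin X$. For $c\in X$, let $A_c$ be the set of vertices of $B-s$ outside $B'$ whose nearest vertex in $B'$, within $B-s$, is $c$. These sets are disjoint and do not contain $x$. We claim that
\begin{equation}\label{tight}
c\in C\qquad\mbox{and}\qquad |A_c|=2|C\cap A_c|\qquad\mbox{for every } c\in X .
\end{equation}

If $A_c=\emptyset$, then $c$ is not a cutvertex of $B-s$. Being a cutvertex of $G-s$, it lies in a block of $G$ other than $B$, and (\ref{tight}) holds.

Suppose $A_c\ne\emptyset$, and put $A'=V(B)-A_c-\{s,c\}$. Then $x\in A'$, and no edge joins $A_c$ to $A'$. Let $A$ be either of these two sets. If $C\cap A\ne\emptyset$, then $N_B[C\cap A]\subseteq A\cup\{s,c\}\neq V(B)$, and (\ref{surplus}) gives $|A|\ge2|C\cap A|$. The same inequality is trivial if $C\cap A=\emptyset$. Adding the two inequalities and using $s\notin C$, we get
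$$2|C|-2=|A_c|+|A'|\ge2|C-\{c\}|.$$
Hence $c\in C$ and both inequalities are equalities. This proves (\ref{tight}).

Now put $X^+=X\cup\bigcup_{c\in X}(C\cap A_c)$. This is a nonempty subset of $C-\{x\}$, and
$$N_B[X^+]\subseteq N_{B'}[X]\cup\{s\}\cup\bigcup_{c\in X}A_c .$$
By (\ref{surplus}) and (\ref{tight}),
$$|N_{B'}[X]|+1+\sum_{c\in X}|A_c|\ \ge\ 2|X^+|+2\ =\ 2|X|+\sum_{c\in X}|A_c|+2 .$$
Thus $|N_{B'}[X]|>2|X|$, as required.

\medskip
So $G^2$ is hamiltonian connected. Taking $s$ and $t$ adjacent gives a hamiltonian cycle, and Theorem~\ref{pan} gives panconnectedness. \qed

\begin{corollary}\label{alg}
There is a polynomial algorithm which, given a connected graph $G$ with at least three vertices, finds either a hamiltonian cycle in $G^2$ or a set $S$ such that $G^2-S$ has $c\ge2$ components and $|S|<2c$.
\end{corollary}

\noindent{\bf Proof:} Choose $s$ to be a cutvertex, if there is one. In each block $B$, matroid intersection, \cite{edm}, finds in polynomial time either the forest used in Lemma~\ref{hall} for the set $C(B)-\{s_B\}$, or a subfamily violating the condition of Theorem~\ref{rado}. In the latter case, the proof of Lemma~\ref{hall} gives a nonempty $X\subseteq C(B)-\{s_B\}$ with $|N_B[X]|\le2|X|$. Since $s_B\in C(B)$, Observation (*) shows that $S=N_B[X]$ is as required.

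Otherwise we have the tree of Theorem~\ref{blocks}, and we follow the proof of Theorem~\ref{parity}. In Lemma~\ref{ear}, the choice among $Y_a$, $Y_b$ and $Y^*$ depends only on $\sigma$ and $q(d)$, so only one of them has to be constructed. Each use of the lemma therefore makes two recursive calls, on disjoint sets of non-roots which both omit $x$. There are $O(|V(G)|)$ calls in all, each with polynomial overhead. \qed

We do not know whether the constant $2$ in Theorem~\ref{tough} is the smallest possible, but it cannot be lowered below $3/2$. For $k\ge2$, let $G$ arise from $K_{k,2k+1}$ by attaching a pendant vertex to each vertex of the larger side. Each pendant vertex would need a neighbor in the smaller side on a hamiltonian cycle of $G^2$, so there is no such cycle. A cutset of $G^2$ contains the whole smaller side, and if it contains $j$ vertices of the larger side, it leaves at most $\min\{j+1,2k+1\}$ components. Hence $G^2$ is $\frac{3k}{2k+1}$-tough. It remains open whether toughness greater than $3/2$ already forces a square to be hamiltonian.

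\end{document}
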